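\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qv}{\mathcal{V}^p_k}
\newcommand{\Ko}{\mathcal{K}^n_o}
\newcommand{\Cn}{\mathcal{C}^n}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}

\title{$L_p$-Steiner quermassintegrals of general convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tatarko and Werner proved that, for $p\ge0$ and $p<-n$, the $L_p$-Steiner quermassintegrals are homogeneous, $O(n)$ invariant valuations on the convex bodies with inner and outer rolling balls. We remove both restrictions. For every $p\ne-n$ they extend, with these properties, to all convex bodies with the origin in the interior. Apart from the classical quermassintegrals, no finite extension of positive order is Borel measurable. If infinite values are allowed, then all of them have semicontinuous extensions exactly when $p<-n$, or $\frac{n}{n+p}\in\N$, or $n=2$ and $p\ge1$.
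\end{abstract}

\section{Introduction and Results}

The $L_p$ affine surface areas $as_p$, $p\neq -n$, are basic functionals of the $L_p$ Brunn Minkowski theory \cite{Lutwak96,SW}. Tatarko and Werner \cite{TW1} found a Steiner formula for them: if $K\subset\R^n$, $n\ge2$, is $C^2_+$ and $t\geq 0$ is small, then
$$as_p(K+tB^n_2)=\sum_{k=0}^\infty \qv(K)\,t^k .$$
The coefficients are the {\em $L_p$-Steiner quermassintegrals} of \cite{TW2}. To write them down, put
$$\alpha=\frac n{n+p},\qquad \beta=\frac{n(1-p)}{n+p},\qquad \nu=\beta+(n-1)\alpha=n\,\frac{n-p}{n+p},$$
and let $[t^k]$ denote the $k$-th Taylor coefficient at $t=0$. Then
\begin{equation}\label{def}
\qv(K)=\int_{S^{n-1}}F(h_K,R_K)\,du,\qquad F(h,R)=[t^k]\ (h+t)^\beta\det(R+tI)^\alpha ,
\end{equation}
where $h_K$ is the support function and $R_K$ is the reverse Weingarten map of $K$.

Let $\Ko$ be the set of convex bodies with the origin in the interior, equipped with the Hausdorff metric. Let $\Cn$ consist of those that admit an inner and an outer rolling ball. The main theorem of \cite{TW2} says that for $p\ge0$ or $p<-n$ the functional $\qv$ is, on $\Cn$,
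\begin{equation}\label{props}
\text{\em a valuation, homogeneous of degree $\nu-k$, and invariant under $O(n)$.}
\end{equation}
For $C^2_+$ bodies, related statements for all $p\ne -n$ are in \cite{TW3}. Outside $\Cn$ the integrals may diverge, and it is natural to ask whether the theorem survives there. By an {\em extension} of $\qv$ we mean a functional on all of $\Ko$ that agrees with $\qv$ on $\Cn$ and has the three properties \eqref{props}. Throughout, $p\ne-n$ is real and $k\in\N=\{1,2,\dots\}$.

\vskip 2mm\noindent{\bf Theorem A}\par\noindent
{\em (i) For all $p$ and $k$, $\qv$ has a real valued extension.

\noindent (ii) There is a real valued Borel valuation on $\Ko$ that agrees with $\qv$ on $\Cn$ if and only if $p=0$, or $\alpha\in\N$ and $k\ge\nu-1$. In these cases $\qv$ is a multiple of a classical quermassintegral.}
\vskip 2mm

Part (i) uses the axiom of choice, and by (ii) a regular extension must in general take infinite values. We say that an extension $Z$ is {\em semicontinuous} if $Z$ or $-Z$ is lower semicontinuous with values in $(-\infty,\infty]$. For $k=0$, that is for $as_p$, semicontinuity is due to Lutwak \cite{Lutwak96} and Ludwig \cite{Ludwig01,Ludwig10}; see \cite{BL} for functional versions. For $k\ge1$ it was shown in \cite{TW2} that the boundary integral defining $\qv$ is in general not semicontinuous. The examples there involve polytopes and other bodies outside $\Cn$, so they leave open what happens on $\Cn$ and for other extensions.

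\vskip 2mm\noindent{\bf Theorem B}\par\noindent
{\em The following are equivalent.
\begin{itemize}
\item[(i)] Every $\qv$, $k\in\N$, has a semicontinuous extension.
\item[(ii)] Every $\qv$, $k\in\N$, is upper or lower semicontinuous on $\Cn$.
\item[(iii)] $p<-n$, or $p=-\frac{n(l-1)}l$ with $l\in\N$, or $n=2$ and $p\ge1$.
\end{itemize}
In the three cases of (iii), respectively $(-1)^k\qv$, $\qv$ and $(-1)^{k-1}\qv$ have lower semicontinuous extensions.}
\vskip 2mm

The values $p=-n(l-1)/l$, that is $\alpha=l$, are those for which the $L_p$ Steiner formula is a polynomial. Theorem B follows from a criterion for a single $k$. Let $\Gamma$ be the set of sums of subfamilies of the $n$ numbers
$$\beta,\quad \alpha-2,\quad \alpha,\ \dots,\ \alpha\qquad(n-2\text{ copies of }\alpha).$$

\noindent{\bf Theorem C}\par\noindent
{\em Let $\eps\in\{1,-1\}$. If $\eps\qv$ is lower semicontinuous on $\Cn$, then
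\begin{equation}\label{star}
\eps\,p\binom\gamma k\le0\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
Conversely, \eqref{star} implies that $\eps\qv$ has a lower semicontinuous extension, except possibly when
\begin{equation}\label{window}
n\ge3,\qquad \alpha\in(1,\infty)\setminus\N,\qquad \alpha<k\le\nu-2 .
\end{equation}}

Thus the criterion is exact in the plane and in the whole range of $p$ considered in \cite{TW2}. For each remaining $p$ it is exact for all but finitely many $k$. We have not been able to decide whether \eqref{star} is also sufficient in the range \eqref{window}. Theorems A and B do not depend on this question.

The extensions are built from the nearest point map. Their semicontinuity comes from Meyers' theorem on quasiconvex integrands. To verify its hypothesis we expand $F$ in zonal polynomials or, for large $k$, write it as an integral of \v Sver\'ak's quasiconvex functions.

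\section{Background}

We put $d=n-1$ and $q=\nu-k$. Then $F(\lambda h,\lambda R)=\lambda^qF(h,R)$ for $\lambda>0$. Note that $\beta=\alpha+n(\alpha-1)$, and that $\alpha(\alpha-1)$ has the sign of $-p$. The ranges $p<-n$, $p>0$ and $-n<p<0$ correspond to $\alpha<0$, $0<\alpha<1$ and $\alpha>1$. We write $\Sym_d$ for the real symmetric $d\times d$ matrices and $r_1,\dots,r_d$ for the eigenvalues of $R$.

\subsection{Background from convex geometry}

We refer to \cite{Schneider}. If $K\in\Cn$, then $\nabla h_K:S^{n-1}\to\partial K$ is bi-Lipschitz, and the eigenvalues of $R_K=\nabla_S^2h_K+h_KI$ lie almost everywhere between the two rolling radii. So \eqref{def} is finite for every $p\ne-n$. (The unit ball of $\ell_r^n$, $r>2$, which is used in \cite{TW2} to motivate the restriction on $p$, has points of zero curvature and is not in $\Cn$.) The multinomial theorem and the Gauss map turn \eqref{def} into the boundary integral of \cite{TW2}.

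We call $K\in\Ko$ {\em smooth} if $h_K\in C^\infty(S^{n-1})$ and $R_K>0$. Smooth bodies are in $\Cn$. Every positive $h\in C^\infty(S^{n-1})$ with $\nabla_S^2h+hI>0$ is the support function of a smooth body.

The nearest point map $\pi_K:\R^n\to K$ is $1$-Lipschitz. It is the gradient of the convex function $w_K(z)=\max_{x\in K}(\langle z,x\rangle-\frac12|x|^2)$. Hence $0\le\nabla^2w_K\le I$ almost everywhere.

\subsection{Background from the calculus of variations}

A continuous function $G$ on $\Sym_d$ is {\em quasiconvex} if
$$\int_\Omega\big(G(Y+\nabla^2\varphi)-G(Y)\big)\,dx\ge0$$
for all $Y\in\Sym_d$, all bounded open $\Omega\subset\R^d$ and all $\varphi\in C_c^\infty(\Omega)$. Linear combinations of minors are quasiconvex. Here and below the constant $1$ counts as a minor.

\begin{theorem}[Meyers \cite{Meyers}, see also \cite{BCO}]\label{meyers}
Let $G(z,y,X)$ be continuous on $\R^n\times\R^n\times\Sym_n$ and quasiconvex in $X$, and let $\Omega\subset\R^n$ be a ball. Then $w\mapsto\int_\Omega G(z,\nabla w,\nabla^2w)\,dz$ is sequentially weak$^*$ lower semicontinuous on $W^{2,\infty}(\Omega)$.
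\end{theorem}

\begin{theorem}[\v Sver\'ak \cite{Sverak}]\label{sverak}
For $0\le j\le d$ let $S_j(Y)=|\det Y|$ if $Y\in\Sym_d$ has exactly $j$ negative eigenvalues, and $S_j(Y)=0$ otherwise. Then $S_j$ is quasiconvex.
\end{theorem}

\subsection{Background from matrix analysis}

By a theorem of Davis \cite{Davis}, a symmetric convex function of the eigenvalues is a convex function of the positive definite matrix.

Let $\Delta_j$ be the $j$-th leading principal minor. For $s\in\R^d$ put $\Delta_s=\prod_{j=1}^d\Delta_j^{s_j-s_{j+1}}$, where $s_{d+1}=0$. The binomial expansion in zonal polynomials \cite[Chapters XI and XII.1]{FK} states that for small $X\in\Sym_d$
\begin{equation}\label{zonal}
\det(I+X)^\alpha=\sum_\lambda b_\lambda\,[\alpha]_\lambda\int_{O(d)}\Delta_\lambda(OXO^T)\,dO,\qquad
[\alpha]_\lambda=\prod_{i=1}^d\prod_{j=0}^{\lambda_i-1}\Big(\alpha+\frac{i-1}2-j\Big).
\end{equation}
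The sum runs over the integer vectors $\lambda_1\ge\dots\ge\lambda_d\ge0$, and the constants $b_\lambda$ are positive.

\section{$L_p$-Steiner quermassintegrals on $\Ko$}

\subsection{Definitions}

Fix a continuous $\chi\ge0$, supported in $[1,2]$, with $\int\chi(a)\,\frac{da}a=1$. For $K\in\Ko$ and almost every $z\notin K$ put
$$y=\pi_K(z),\quad \delta=|z-y|,\quad u=\frac{z-y}\delta,\quad a=\frac{\langle y,u\rangle}\delta=\frac{h_K(u)}\delta,\quad Y=\nabla^2w_K(z)\big|_{u^\perp}.$$
Here $Y$ is the restriction of a quadratic form, so $0\le Y\le I$.

\begin{defi}
Let $g:[1,2]\times\{Y\in\Sym_d:0\le Y\le I\}\to(-\infty,\infty]$ be Borel, bounded below and invariant under $Y\mapsto OYO^T$, $O\in O(d)$. We define
$$Z_g(K)=\int_{\R^n\setminus K}\delta^{q-n}\chi(a)\,g(a,Y)\,dz ,$$
where the integrand is zero if $\chi(a)=0$.
\end{defi}

The integrand vanishes unless $\frac12\min h_K\le\delta\le\max h_K$. So $Z_g$ takes values in $(-\infty,\infty]$, and it is finite if $g$ is bounded. For a function $\Psi(a,R)$ of $a\in[1,2]$ and $R>0$ we write
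$$\widehat\Psi(a,Y)=\det(I-Y)\,\Psi\big(a,Y(I-Y)^{-1}\big),\qquad 0<Y<I .$$

\subsection{Homogeneity, invariance and valuation property}

\begin{prop}\label{Zg}
$Z_g$ has the properties \eqref{props} on $\Ko$. For each $K\in\Cn$ there is $\theta>0$ such that $Z_g(K)=\eps\qv(K)$ whenever $g=\eps\widehat F$ on the set $\theta I\le Y\le(1-\theta)I$.
\end{prop}

\begin{proof}
Invariance is clear. Homogeneity follows from $\pi_{\lambda K}(\lambda z)=\lambda\pi_K(z)$, since $a$ and $Y$ do not change under this scaling.

For the valuation property we use the argument known for support measures \cite{Schneider}. Let $K\cup L$ be convex and $z\in\R^n$. Suppose that $y=\pi_{K\cup L}(z)$ lies in $K$, so that $y=\pi_K(z)$. The segment from $y$ to $x=\pi_L(z)$ contains a point of $K\cap L$. This point is at most as far from $z$ as $x$ is, and hence it equals $x$. Thus $\pi_{K\cap L}(z)=\pi_L(z)$. If $y\in L$, the roles of $K$ and $L$ are exchanged. Two Lipschitz maps have the same derivative almost everywhere on the set where they agree. So almost everywhere the two integrands for $K\cup L$ and $K\cap L$ are, in some order, those for $K$ and $L$.

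Now let $K\in\Cn$. The map $(u,\delta)\mapsto\nabla h_K(u)+\delta u$ is a locally bi-Lipschitz parametrization of $\R^n\setminus K$ with Jacobian $\det(R_K+\delta I)$, and $Y=R_K(R_K+\delta I)^{-1}$. Where $\chi(a)\neq0$ we therefore have $\theta I\le Y\le(1-\theta)I$ for some $\theta=\theta(K)>0$, and
$$\widehat F(a,Y)=\frac{\delta^d\,F(h_K/\delta,R_K/\delta)}{\det(R_K+\delta I)}=\frac{\delta^{d-q}\,F(h_K,R_K)}{\det(R_K+\delta I)} .$$
Hence $Z_g(K)=\eps\int_{S^{n-1}}F(h_K,R_K)\int_0^\infty\chi(h_K/\delta)\frac{d\delta}\delta\,du=\eps\qv(K)$.
\end{proof}

\noindent{\bf Proof of Theorem A (i).}
For $j\ge3$ let $g_j=\widehat F$ where $\frac1jI\le Y\le(1-\frac1j)I$, and $g_j=0$ elsewhere. Each $g_j$ is bounded. Extend the limit to a linear functional $\Lambda$ on the space of all real sequences, and put $Z(K)=\Lambda\big((Z_{g_j}(K))_j\big)$. The properties \eqref{props} are linear identities, so they pass to $Z$. For $K\in\Cn$ the sequence is eventually equal to $\qv(K)$. \qed

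\section{A first analysis of the regularity}

\subsection{Oscillating bodies}

The next lemma is the usual test by simple laminates, carried out on the sphere. Let $\vartheta(u)=\arccos\langle u,e_1\rangle$, and let $v=\nabla_S\vartheta$. This is a unit vector field on $S^{n-1}\setminus\{\pm e_1\}$.

\begin{lemma}\label{osc}
Let $K$ be smooth, let $0\le\eta\in C_c^\infty(S^{n-1}\setminus\{\pm e_1\})$, and let $\omega\in C^\infty(\R)$ be $1$-periodic with mean zero. Assume that $R_K+\eta\,\omega(x)\,v\otimes v>0$ on $S^{n-1}$ for all $x$. Then there are smooth bodies $K_j\to K$ such that $h_{K_j}-h_K$ is nonnegative and supported in the support of $\eta$, and
$$\lim_{j\to\infty}\qv(K_j)=\int_{S^{n-1}}\int_0^1F\big(h_K,R_K+\eta\,\omega(x)\,v\otimes v\big)\,dx\,du .$$
\end{lemma}

\begin{proof}
Choose a $1$-periodic $W\ge0$ with $W''=\omega$, and put $h_j=h_K+j^{-2}\eta\,W(j\vartheta)$. Then, uniformly on the sphere,
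$$\nabla_S^2h_j+h_jI=R_K+\eta\,\omega(j\vartheta)\,v\otimes v+O(1/j).$$
So for large $j$, $h_j$ is the support function of a smooth body. The limit follows by averaging the periodic variable in polar coordinates about $e_1$.
\end{proof}

\begin{prop}\label{nec}
If $\eps\qv$ is lower semicontinuous on $\Cn$, then \eqref{star} holds.
\end{prop}

\begin{proof}
Given positive $h,r_1,\dots,r_d$, let $K$ be the ellipsoid with semi-axes $\sqrt{hr_1},\dots,\sqrt{hr_d},h$. At $e_n$ we have $h_K=h$, $R_K=\mathrm{diag}(r_1,\dots,r_d)$ and $v=-e_1$. Apply Lemma \ref{osc} with $\omega(x)=c\cos2\pi x$ and expand to second order as $c\to0$. Lower semicontinuity gives
$$\int_{S^{n-1}}\eta^2\,\eps\,\partial_R^2F(h_K,R_K)[v\otimes v,v\otimes v]\,du\ge0 .$$
As $\eta$ is arbitrary, $\eps\,\partial_{r_1}^2F\ge0$ at $(h,r_1,\dots,r_d)$. Up to a positive factor,
\begin{equation}\label{second}
\partial_{r_1}^2F=\alpha(\alpha-1)\,[t^k]\ \Big(1+\frac th\Big)^\beta\Big(1+\frac t{r_1}\Big)^{\alpha-2}\prod_{i=2}^d\Big(1+\frac t{r_i}\Big)^\alpha .
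\end{equation}
Set some of the variables equal to $1$ and let the others tend to $\infty$. This gives $\eps\,\alpha(\alpha-1)\binom\gamma k\ge0$ for all $\gamma\in\Gamma$.
\end{proof}

\subsection{Proof of Theorem A (ii)}

If $p=0$, then $\qv$ is a coefficient of the polynomial $n\,\mathrm{vol}_n(K+tB_2^n)$. If $\alpha\in\N$, then $F=\beta h+\alpha\operatorname{tr}R$ for $k=\nu-1$, $F=1$ for $k=\nu$, and $F=0$ for $k>\nu$. So $\qv$ is a multiple of the mean width or a constant. From now on we exclude these cases.

\vskip 1mm\noindent{\em Step 1.} Let
$$\psi(\tau)=F\big(1,\mathrm{diag}(\tau,1,\dots,1)\big)=\sum_{j=0}^k\binom\alpha j\binom{\nu-\alpha}{k-j}\tau^{\alpha-j}.$$
If $\alpha\notin\N$ and $k>\alpha$, the term $j=k$ shows that $|\psi(\tau)|\to\infty$ as $\tau\to0$. In the other cases $\psi(\tau)/\tau\to\infty$ as $\tau\to\infty$. Indeed, if $\alpha\notin\N$ and $k<\alpha$, then $\nu-\alpha\ge\beta>\alpha>k$ and the term $j=0$ is positive. If $\alpha\in\N$, $\alpha\ge2$ and $k\le\nu-2$, then all terms are nonnegative and the term $j=\min\{k,\alpha-2\}$ is positive.

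It follows that $|\int_0^1\psi(1+\omega(x))\,dx|$ is unbounded over the smooth $1$-periodic $\omega>-1$ with mean zero. In the first case let $1+\omega$ take the values $\tau$ and $2-\tau$, each on half of a period. Otherwise let it be $\tau$ on a fraction $1/(2\tau-1)$ of a period and $1/2$ on the rest. Then mollify.

\vskip 1mm\noindent{\em Step 2.} Let $U_1,U_2,\dots$ be disjoint open caps that avoid $\pm e_1$. Apply Lemma \ref{osc} to $B_2^n$, with $\omega$ from Step 1 and with $0\le\eta\le1$ supported in $U_i$ and close in measure to its indicator function. We obtain functions $0\le\varphi_i\le2^{-i}$, supported in $U_i$, such that $1+\varphi_i$ is the support function of a smooth body $L_i$ and
\begin{equation}\label{jump}
|\qv(L_i)-\qv(B_2^n)|\ge1 .
\end{equation}
For $S\subset\N$ put $h_S=1+\sum_{i\in S}\varphi_i$. This is the support function of a body $K_S\in\Ko$: for finite $S$ the condition $\nabla_S^2h+hI>0$ is local, and for infinite $S$ we take a uniform limit. The map $S\mapsto K_S$ is continuous on $\{0,1\}^\N$.

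Let $i\notin S$. Since $\min\{h_S,1+\varphi_i\}=1$, we have $K_S\cap L_i=B_2^n$. Also $K_S\cup L_i=K_{S\cup\{i\}}$. Otherwise some $x\in K_{S\cup\{i\}}$ lies in neither body. Then $h_S-(1+\varphi_i)$ takes both signs on the connected cap $\{u:\langle x,u\rangle>1\}$. At a zero in this cap we have $h_{S\cup\{i\}}(u)=1<\langle x,u\rangle$, which is impossible.

\vskip 1mm\noindent{\em Step 3.} Suppose that $Z$ is a real valued Borel valuation that agrees with $\qv$ on $\Cn$. By Step 2 and \eqref{jump},
$$|Z(K_{S\triangle\{i\}})-Z(K_S)|\ge1\qquad\text{for all $S$ and $i$.}$$
We conclude by a standard category argument. The Borel function $S\mapsto Z(K_S)$ has a continuous restriction to a comeager set $E\subset\{0,1\}^\N$ \cite[Theorem 8.38]{Kechris}. Each map $S\mapsto S\triangle\{i\}$ is a homeomorphism, so there is $S\in E$ with $S\triangle\{i\}\in E$ for all $i$. As $S\triangle\{i\}\to S$, this is a contradiction. \qed

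\section{Semicontinuity}

\subsection{A sufficient condition}

\begin{defi}
A function $\Psi(a,R)$ of $a\in[1,2]$ and $R>0$ is {\em elementary} if $\widehat\Psi$ has a continuous extension to $[1,2]\times\Sym_d$ that is quasiconvex in $Y$. A real valued function is {\em admissible} if it is a pointwise supremum of elementary functions.
\end{defi}

We need two kinds of elementary functions. Let $R=Y(I-Y)^{-1}=(I-Y)^{-1}-I$.

\begin{itemize}
\item[(a)] Linear combinations of minors of $R$, with coefficients continuous in $a$, are elementary. Indeed, by Jacobi's formula for the minors of an inverse, $\det(I-Y)$ times a minor of $R$ is a linear combination of minors of $Y$.
\item[(b)] For $s>0$ the function $S_j(R-sI)$ is elementary. This follows from Theorem \ref{sverak} and
$$\det(I-Y)\,S_j(R-sI)=S_j\big((1+s)Y-sI\big).$$
\end{itemize}

\begin{prop}\label{suff}
If $\eps F$ is admissible, then $\eps\qv$ has a lower semicontinuous extension.
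\end{prop}

\begin{proof}
Let $\mathcal G$ be the set of continuous functions $g$ on $[1,2]\times\Sym_d$ that are quasiconvex and $O(d)$ invariant in $Y$ and satisfy $g\le\eps\widehat F$ for $0<Y<I$. If $g$ has all these properties except invariance, then $\max_Og(a,OYO^T)$ is in $\mathcal G$. So $\bar g=\sup\mathcal G$ equals $\eps\widehat F$ for $0<Y<I$. By Proposition \ref{Zg}, $Z_{\bar g}$ is an extension of $\eps\qv$.

The set $\mathcal G$ is closed under finite maxima. By Lindel\"of's theorem, $\bar g$ is therefore the limit of an increasing sequence $g_j\in\mathcal G$, and $Z_{\bar g}=\sup_jZ_{g_j}$ by monotone convergence. It remains to show that $Z_g$ is lower semicontinuous for $g\in\mathcal G$.

Let $K_i\to K$ in $\Ko$, and choose $c>0$ with $c\le h_{K_i}\le1/c$ for all $i$. Let $\zeta\ge0$ be continuous, zero near $0$ and equal to $1$ on $[c/2,\infty)$. Define $\delta,u,a$ from $(z,y)$ as before, and put
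$$G(z,y,X)=\zeta(\delta)\,\delta^{q-n}\chi(a)\,g\big(a,X|_{u^\perp}\big).$$
This function is continuous. It is quasiconvex in $X\in\Sym_n$, as one sees by applying the quasiconvexity of $g$ on each hyperplane parallel to $u^\perp$. On the ball $\Omega$ of radius $3/c$ about the origin we have $Z_g(K_i)=\int_\Omega G(z,\nabla w_{K_i},\nabla^2w_{K_i})\,dz$, and likewise for $K$. The functions $w_{K_i}$ converge uniformly on $\Omega$ to $w_K$ and are bounded in $W^{2,\infty}(\Omega)$. So Theorem \ref{meyers} applies.
\end{proof}

\subsection{Convex integrands}

If $\eps F$ is convex in $R$, then it is the supremum of its tangent affine functions. Their coefficients are continuous in $a$, so $\eps F$ is admissible by (a).

\begin{prop}\label{convex}
(i) If $\alpha<0$, then $(-1)^kF$ is convex in $R$.

\noindent (ii) If $n=2$ and \eqref{star} holds, then $\eps F$ is convex in $R$.
\end{prop}

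\begin{proof}
(i) Here also $\beta<0$. So $(-1)^kF$ is a combination, with positive coefficients, of monomials in $r_1,\dots,r_d$ with negative exponents. These are convex, and Davis' theorem applies.

(ii) By \eqref{second} we must show that $\eps\,\alpha(\alpha-1)\,Q\ge0$, where
$$Q=[t^k]\,(1+t/h)^\beta(1+t/r_1)^{\alpha-2}.$$
This is trivial for $\alpha=1$. Let $\alpha<1$. Then $\beta<1$, and $\binom{\alpha-2}k$ has the sign $(-1)^k$. Since $\binom\beta k$ has the opposite sign for $0<\beta<1$, condition \eqref{star} forces $\beta\le0$. Then $(-1)^kQ\ge0$ term by term, as required.

Let $\alpha>1$. By homogeneity it suffices to show that $\eps f\ge0$ on $[0,1]$, where
$$f(x)=[t^k]\,(1+t)^{\gamma_0}(1+xt)^{\gamma_1}=\sum_{j=0}^k\binom{\gamma_0}{k-j}\binom{\gamma_1}jx^j$$
and $\gamma_0,\gamma_1>-1$ are $\beta,\alpha-2$ in either order. Put $\gamma=\gamma_0+\gamma_1$. By \eqref{star}, $\eps f(0)=\eps\binom{\gamma_0}k\ge0$ and $\eps f(1)=\eps\binom\gamma k\ge0$. Comparing coefficients gives
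$$x(1-x)f''+\big(\gamma_0-k+1-(1-k-\gamma_1)x\big)f'=k\gamma_1f .$$
If $\gamma_1>0$, this equation shows that $\eps f$ has no negative minimum in $(0,1)$.

If $-1<\gamma_1\le0$, we write $1+t=(1+xt)+(1-x)t$ and obtain
$$f(x)=\sum_{i=0}^k\frac{(1-x)^ix^{k-i}}{i!\,(k-i)!}\prod_{0\le l<i}(\gamma_0-l)\prod_{i\le l<k}(\gamma-l).$$
The numbers $\gamma_0-l$ and $\gamma-l$ have the same sign for all integers $l$ with at most one exception. So each coefficient has the sign of $\binom{\gamma_0}k$ or that of $\binom\gamma k$, and again $\eps f\ge0$.
\end{proof}

\subsection{Integer $\alpha$ and small $k$}

\begin{lemma}\label{power}
Let $s_1\ge\dots\ge s_d$ with all $s_i\in\{0\}\cup[1,\infty)$, and let $A>0$. There is a linear combination $m_A$ of minors, depending continuously on $A$, such that $m_A(R)\le\Delta_s(R)$ for all $R>0$, with equality at $R=A$.
\end{lemma}

\begin{proof}
We may assume $s\ne0$. Let $J$ be the last index with $s_J\ne0$, and put $\mu_j=s_j-s_{j+1}\geq 0$. Let $T$ be the lower triangular matrix with positive diagonal and $TAT^T=I$, and put $B=TRT^T$. Then $\Delta_s(R)=\Delta_s(A)\Delta_s(B)$.

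For $j<J$ let $x_j$ be the principal minor of $B$ on the indices $j+1,\dots,J$, and let $x=\Delta_J(B)$. Fischer's inequality gives $\Delta_j(B)\ge x/x_j$. Hence
$$\Delta_s(B)\ge P:=x^{s_1}\prod_{j<J}x_j^{-\mu_j}.$$
We have $s_1=1+\sum_{j<J}\mu_j+(s_J-1)$ with $s_J\ge1$. The arithmetic-geometric mean inequality for the numbers $P,x_j,1$ with the weights $1,\mu_j,s_J-1$ gives
$$P\ge s_1x-\sum_{j<J}\mu_jx_j-(s_J-1).$$
Both inequalities are equalities for $B=I$. By the Cauchy--Binet formula, the right side is a linear combination of minors of $R$.
\end{proof}

\begin{prop}\label{small}
If $\alpha\in\N$ or $k\le\alpha-1$, then $F$ is admissible.
\end{prop}

\begin{proof}
We have
$$F(a,R)=\sum_{j=0}^k\binom\beta{k-j}a^{\beta-k+j}F_j(R),\qquad F_j(R)=[t^j]\det(R+tI)^\alpha .$$
The binomial coefficients are nonnegative, because $\beta\in\N$ or $\beta>k$. By Jacobi's formula, $(\det R)^\alpha\Delta_\lambda(R^{-1})=\Delta_{s(\lambda)}(R')$. Here $s(\lambda)=(\alpha-\lambda_d,\dots,\alpha-\lambda_1)$, and $R'$ is $R$ with the order of the rows and columns reversed. So \eqref{zonal} with $X=tR^{-1}$ gives
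$$F_j(R)=\sum_{\lambda_1+\dots+\lambda_d=j}b_\lambda\,[\alpha]_\lambda\int_{O(d)}\Delta_{s(\lambda)}(ORO^T)\,dO .$$
If $k\le\alpha-1$, then $[\alpha]_\lambda>0$ and all entries of $s(\lambda)$ are at least $1$. If $\alpha\in\N$, then $[\alpha]_\lambda=0$ for $\lambda_1>\alpha$. For the other $\lambda$ we have $[\alpha]_\lambda>0$, and the entries of $s(\lambda)$ are nonnegative integers.

Fix $A>0$, and replace each $\Delta_{s(\lambda)}(ORO^T)$ by the minorant $m_{OAO^T}(ORO^T)$ of Lemma \ref{power}. We obtain a minorant of $F$ of type (a) that equals $F$ at $R=A$.
\end{proof}

\subsection{Large $k$}

The next proof integrates \v Sver\'ak's functions against a power. A superposition of this kind is also used for Burkholder's function, see \cite{Guerra}.

\begin{prop}\label{large}
Let $n\ge3$, $\alpha>1$ and $k>\nu-2$. If \eqref{star} holds, then $\eps F$ is admissible.
\end{prop}

\begin{proof}
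{\em Step 1: signs.} Put $\sigma(\gamma)=\eps(-1)^{k-1}\sin\pi\gamma$. For $-1<\gamma<k$, the numbers $\sigma(\gamma)$ and $\eps\binom\gamma k$ have the same sign. All elements of $\Gamma$ lie in this interval, since $\beta>\alpha>1$ and $\beta+(n-2)\alpha$ is the only element that could exceed $\nu-2$. If it does, then $\alpha<2$, and we argue without it as follows.

We claim that
\begin{equation}\label{signs}
\sigma(j\alpha)\ge0\quad\text{and}\quad\sigma(j\alpha+\beta)\ge0\qquad\text{for }0\le j\le d .
\end{equation}
For $j\ge1$ we use only that $j\alpha-2$ and $j\alpha+\beta-2$ belong to $\Gamma\cap(-1,\nu-2]$, and that $\sigma$ has period $2$. For $j=0$ we use $\sigma(0)=0$ and $\beta\in\Gamma$, where $0<\beta=\nu-d\alpha<\nu-2$ because $d\ge2$. So \eqref{signs} follows from \eqref{star} for every $\alpha>1$.

\vskip 1mm\noindent{\em Step 2: an integral formula.} The function $\Pi(t)=(a+t)^\beta\prod_i(r_i+t)^\alpha$ is holomorphic near $0$ and off the negative real axis. Its boundary values at $t=-s$ are $|\Pi(-s)|e^{\pm i\pi\gamma(s)}$, where
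$$\gamma(s)=\beta\,\mathbf 1_{\{s>a\}}+\alpha\,\#\{i:r_i<s\}.$$
Cauchy's formula on the slit disc of radius $\rho$ gives
$$\eps F=\frac\eps{2\pi i}\int_{|t|=\rho}\Pi(t)\,\frac{dt}{t^{k+1}}+I_\rho,\qquad I_\rho=\frac1\pi\int_0^\rho|\Pi(-s)|\,\sigma(\gamma(s))\,\frac{ds}{s^{k+1}} .$$
Put $\ell=\beta a+\alpha\operatorname{tr}R$. For large $|t|$ we have $\Pi(t)=t^\nu(1+\ell/t+O(|t|^{-2}))$. Since $q=\nu-k<2$, it follows that $\eps F=\lim_{\rho\to\infty}(A_\rho+I_\rho)$, where
$$A_\rho=\frac\eps{2\pi}\int_{-\pi}^\pi\big(\rho^qe^{iq\phi}+\ell\rho^{q-1}e^{i(q-1)\phi}\big)\,d\phi$$
is real and affine in $(a,R)$. As $\eps\sin\pi q=-\sigma(\nu)$,
$$\pi\rho^{k+1}\frac\partial{\partial\rho}(A_\rho+I_\rho)=|\Pi(-\rho)|\,\sigma(\gamma(\rho))-\sigma(\nu)\,\rho^\nu\Big(1-\frac\ell\rho\Big).$$
This is nonnegative by \eqref{signs}. Indeed, if $\rho\le\max\{a,r_1,\dots,r_d\}$, then $\ell\ge\rho$. Otherwise $\gamma(\rho)=\nu$, and Bernoulli's inequality gives $(1-a/\rho)^\beta\prod_i(1-r_i/\rho)^\alpha\ge1-\ell/\rho$. The integrand of $I_\rho$ is nonnegative and vanishes near $s=0$. Consequently
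\begin{equation}\label{rep}
\eps F=\sup_{\rho>1}\Big(A_\rho+\sum_{j=0}^d\int_{1/\rho}^\rho c_j(a,s)\,S_j(R-sI)^\alpha\,ds\Big),
\end{equation}
where the functions $c_j(a,s)=\frac1\pi s^{-k-1}|a-s|^\beta\,\sigma(j\alpha+\beta\mathbf 1_{\{s>a\}})$ are continuous and nonnegative.

\vskip 1mm\noindent{\em Step 3: linearization.} Fix $A>0$ and put $b_j(s)=S_j(A-sI)$. Since $\alpha>1$,
$$S_j(R-sI)^\alpha\ge\alpha\,b_j(s)^{\alpha-1}S_j(R-sI)-(\alpha-1)\,b_j(s)^\alpha,$$
with equality at $R=A$. Insert the right side into the bracket in \eqref{rep}. By (a), (b) and Fubini's theorem the result is elementary. The supremum of these functions over $\rho$ and $A$ is $\eps F$.
\end{proof}

\subsection{Proof of Theorems B and C}

\noindent{\bf Proof of Theorem C.}
Necessity is Proposition \ref{nec}. Assume that \eqref{star} holds and \eqref{window} does not. By Proposition \ref{suff} it suffices to show that $\eps F$ is admissible. For $n=2$ this is Proposition \ref{convex} (ii), so let $n\ge3$.
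\begin{itemize}
\item If $\alpha<0$, then $\gamma=\beta$ in \eqref{star} gives $\eps=(-1)^k$. Use Proposition \ref{convex} (i).
\item The case $0<\alpha<1$ does not occur, since then $\binom\alpha k\binom{\alpha-2}k<0$.
\item If $\alpha=1$, then $\pm F$ is of type (a).
\item If $\alpha>1$ and $k>\nu-2$, use Proposition \ref{large}.
\item If $\alpha>1$ and $k\le\nu-2$, then $\gamma=\nu-2$ in \eqref{star} gives $\eps=1$. For $\alpha\in\N$ or $k\le\alpha-1$ use Proposition \ref{small}. Only $\alpha-1<k<\alpha$ is left. This does not occur, since then
\begin{equation}\label{fail}
\binom{\alpha-2}k<0<\binom\beta k .
\end{equation}
\end{itemize}
This completes the proof. \qed

\vskip 2mm\noindent{\bf Proof of Theorem B.}
Clearly (i) implies (ii). Assume (ii), so that for each $k$ condition \eqref{star} holds with some $\eps$. If $\alpha>1$ is not an integer, this is contradicted by \eqref{fail} with $k=\lfloor\alpha\rfloor$. If $0<\alpha<1$, then $\alpha-2<0$, and \eqref{star} with $k=1$ shows that $\Gamma$ has no positive element. Thus $n=2$ and $\beta\le0$, that is $p\ge1$. This proves (iii).

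Assume (iii). If $p<-n$, or $n=2$ and $p\ge1$, then all elements of $\Gamma$ are nonpositive. So \eqref{star} holds with $\eps=(-1)^k$ and $\eps=(-1)^{k-1}$, respectively. If $\alpha\in\N$, then either $p=0$ or $\Gamma$ consists of nonnegative integers, and \eqref{star} holds with $\eps=1$. None of these cases meets \eqref{window}, so Theorem C gives (i) with the stated signs. \qed

\vskip 3mm\noindent{\bf Remarks}\par\noindent
1. Let $n\ge3$, $p>-n/3$ and $p\ne0$. Then no $\qv$ is semicontinuous, even on $\Cn$. For $p>0$ this was seen above. For $1<\alpha<3/2$ compare $\gamma=\alpha-2$ with $\gamma=2\alpha-2$.

\vskip 1mm\noindent
2. Let $n=3$ and $p=-12/7$. Then $\Gamma=\{0,\frac13,\frac73,\frac83,\frac{19}3,\frac{20}3,\frac{26}3,9\}$. By Theorem C, $(-1)^{k-1}\qv$ has a lower semicontinuous extension for $k=1$ and for all $k\ge10$, while $\qv$ is not semicontinuous for $k=2,4,6,8$. The values $k=3,5,7,9$ satisfy \eqref{star} and \eqref{window} and remain undecided. Condition \eqref{star} comes from convexity along rank one lines, and on $\Sym_3$ such convexity does not in general imply quasiconvexity \cite{ABGP}.

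\end{document}
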